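# A short proof of the regularity theorems for the thin Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carducci, Colombo and Torres-Latorre recently proved four theorems on time-monotone solutions of the parabolic Signorini problem in $\mathbb R^{n+1}\times\mathbb R$. The free boundary is a $C^1$ graph $t=\tau(x)$. Its singular set has parabolic dimension at most $n$. Almost every time is regular if $n+1\le4$. For smooth obstacles, the singular set lies locally in a smooth hypersurface, up to a set of parabolic dimension at most $n-1$. We give a short proof of all four theorems under the same hypotheses. It rests on the semiconcavity of $\tau$, a spectral gap given by the min–max principle, and a smooth truncation of the Poisson kernel. It needs no second blow-up, improvement of flatness, or Whitney extension from the singular set.

## 1. Introduction

Consider a thin sheet of ice that floats on water and melts from below. Integrating the temperature in time, as in [CCT26, Section 1.2], leads to the *thin Stefan problem*

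$$
\begin{cases}
\Delta u-\partial_tu=0,\quad \partial_tu>0&\text{in }Q_1^+,\\
\min\{-\partial_yu,\ u-\varphi\}=0&\text{on }Q_1'.
\end{cases}\tag{1.1}
$$

Here $(x,y)\in\mathbb R^n\times\mathbb R$, and $Q_1^+$ and $Q_1'$ are the parts of $B_1\times(-1,0]$ where $y>0$ and $y=0$. As in [CCT26], we assume throughout that

$$
\varphi\in C^{k,\gamma}(B_1'),\quad k\ge4,\quad\gamma\in(0,1),\qquad u\in W^{2,1}_2(Q_1^+)\cap H^{3/2,3/4}(Q_1^+\cup Q_1').\tag{1.2}
$$

In particular, $u$ and $\nabla u$ are continuous up to $Q_1'$. The ice occupies the contact set $\Lambda=\{u=\varphi\}\cap Q_1'$. The free boundary $\Gamma$ is the boundary of $\Lambda$ relative to $Q_1'$.

Athanasopoulos [Ath84] showed that the free boundary of a time-monotone solution is a Lipschitz graph over the space variables. Danielli, Garofalo, Petrosyan and To [DGPT17] built the general theory of the parabolic Signorini problem, which assigns a frequency to each point of $\Gamma$. Points of frequency $3/2$ are *regular*, and the others form the *singular set* $\Sigma$.

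For the classical Stefan problem, the singular set was analysed by Figalli, Ros-Oton and Serra [FRS24] and by G. Colombo [Col25]; see also the recent preprint [Z26] on its singular times. Building on [FRS24, Col25], Carducci, R. Colombo and Torres-Latorre [CCT26] treated the thin problem. To our knowledge, theirs is the only previous proof of the theorems below.

### 1.1. Main results

The following are Theorems 1.1–1.4 of [CCT26], with the first in the precise form of Proposition 6.1 there. In each of them, $u$ and $\varphi$ satisfy (1.1) and (1.2). We write $\pi_t$ for the projection onto the time axis, and $\dim_{\rm par}$ for Hausdorff dimension in the metric $(|x-x'|^2+|t-t'|)^{1/2}$.

**Theorem 1.1.** *Near every point of $\Gamma\cap\{t<0\}$ we have $\Lambda=\{t\le\tau(x)\}$ and $\Gamma=\{t=\tau(x)\}$ for a $C^1$ function $\tau$. The point $(x,\tau(x))$ is singular if and only if $\nabla\tau(x)=0$.*

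**Theorem 1.2.** $\dim_{\rm par}\Sigma\le n$.

**Theorem 1.3.** *If $n+1\le4$, then $\mathcal H^1(\pi_t(\Sigma))=0$. Hence, for almost every $t_0\in(-1,0]$, the slice $\Gamma\cap\{t=t_0\}$ is an $(n-1)$-dimensional $C^{1,\alpha}$ manifold. It is $C^\infty$ if $\varphi\equiv0$.*

**Theorem 1.4.** *If $\varphi\in C^\infty(B_1')$, there is a set $\Sigma^\infty\subseteq\Sigma$, locally contained in an $n$-dimensional $C^\infty$ manifold, such that*
$$\dim_{\rm par}(\Sigma\setminus\Sigma^\infty)\le n-1,\qquad \dim_{\mathcal H}\pi_t(\Sigma^\infty)=0.$$

The only free boundary results we assume are the facts (F1)–(F4) of Section 2.3, which are also inputs of [CCT26]. No result of [CCT26], [Col25] or [FRS24] is assumed. We do not reprove the auxiliary results of [CCT26] on solutions that are not monotone in time.

### 1.2. Strategy of the proofs

As in [CCT26], we split $\Sigma=\Gamma_2\cup\Gamma_3$ according to the frequency.

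**Quadratic points.** We show that $\tau$ is *semiconcave*, by applying a barrier to one second difference of $u$ in a space-time direction. Singular points are critical points of $\tau$, so nearby singular points satisfy
$$|t-t'|\le C|x-x'|^2.$$
This is the "quadratic cleaning" of [CCT26, Sections 3–4], where it requires a new frequency formula and a classification of second blow-ups.

The closest earlier estimate is $(\partial_{ee}u)_-\le C\partial_tu$, for spatial tangential directions $e$ and with the obstacle subtracted [CCT26, Lemma 4.3]. Allowing directions with a time component turns it into a statement about $\tau$.

**Cubic points.** There are two steps. First, we prove that a cubic point $(x_1,t_1)$ has the region $\{t\le t_1-C|x-x_1|^{17/8}\}$ locally inside $\Lambda$. Following [Shi20, Col25, CCT26], we deduce this from the decay of a Weiss energy. Those papers obtain the decay from an epiperimetric inequality. We observe instead that each time slice lies in the domain of an Ornstein–Uhlenbeck operator with mixed boundary conditions. By min–max, this operator has no eigenvalue in $(3,7/2)$.

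Second, we represent $u$ by the Poisson integral of its trace. By the first step, the integral evaluated above a cubic point only involves a region in which the kernel vanishes to infinite order at its pole. Cutting the kernel off outside that region makes it smooth, and gives an explicit regular function vanishing on $\Gamma_3$. This replaces the higher order expansions and Whitney arguments of [CCT26, Sections 9–10].

**Conclusion.** As in [CCT26], Sard-type theorems then control the singular times. We can take $\Sigma^\infty=\Gamma_3$, so no further stratification is needed.

### 1.3. Organization of the paper

Section 2 collects the tools. Section 3 proves semiconcavity and Theorem 1.1. Section 4 treats quadratic points, and Sections 5 and 6 treat cubic points. Section 7 proves Theorems 1.2–1.4.

## 2. Preliminaries

### 2.1. Notation

We write $X=(x,y)$, $\mathbf H=\Delta-\partial_t$ and $Q_r=B_r\times(-r^2,0]$. A superscript $+$ denotes intersection with $\{y>0\}$, and a prime on a set denotes intersection with $\{y=0\}$. We identify $z=(x,t)$ with $(x,0,t)$. Homogeneity always refers to the scaling $(X,t)\mapsto(rX,r^2t)$.

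Set $v(x,y,t)=u(x,y,t)-\varphi(x)$. Then $\mathbf Hv=-\Delta\varphi$, and $w=v$ satisfies the Signorini conditions

$$w\ge0,\qquad\partial_yw\le0,\qquad w\,\partial_yw=0\qquad\text{on }\{y=0\}.\tag{S}$$

### 2.2. Linear estimates

Besides interior estimates for the heat equation, we use two standard facts.

- **(L1)** *Harnack's inequality with Hopf's lemma.* Let $h\ge0$ be caloric in $Q_1^+$. Let $s<1$, and let $(X_*,t_*)\in Q_1^+$ with $t_*<-s^2$. Then $h\ge c\,h(X_*,t_*)\,y$ in $Q_s^+$, where $c=c(n,s,X_*,t_*)>0$.
- **(L2)** *Local maximum principle* [Wan92, Theorem 4.16]. If $h\ge0$ is continuous and subcaloric in $Q_1$, then $\sup_{Q_{1/2}}h\le C(n,p)\big(\int_{Q_1}h^p\big)^{1/p}$ for every $p>0$.

By (L1), for every $s<1$ there is $c>0$ such that

$$\partial_tu\ge cy\qquad\text{in }Q_s^+.\tag{2.1}$$

### 2.3. Known results on the parabolic Signorini problem

Let $z=(x_0,t_0)\in\Gamma$. Let $P_z$ be the Taylor polynomial of order $k$ of $\varphi(x_0+\cdot)$, and let $\widetilde P_z$ be its harmonic extension that is even in $y$. Then $P_z-\widetilde P_z$ is divisible by $y^2$. The function

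$$u^z(x,y,t)=v(x_0+x,y,t_0+t)+P_z(x)-\widetilde P_z(x,y)\tag{2.2}$$

satisfies (S). Moreover, $\mathbf Hu^z$ is a $C^2$ function of $x$ alone, and $|\mathbf Hu^z|\le C|x|^2$ locally uniformly in $z$.

Let $\kappa(z)\le\ell:=k+\gamma$ be the frequency defined in [DGPT17], and put $\Gamma_\lambda=\{z\in\Gamma:\kappa(z)=\lambda\}$. If $\varphi$ is smooth, fix any $k\ge4$. We use the following results.

- **(F1)** Either $\kappa(z)=3/2$ or $\kappa(z)\ge2$. If $\lambda\le\kappa(z)$ and $\lambda<\ell$, then $\sup_{Q_r^+}|u^z|=O(r^\lambda)$ [DGPT17, Chapters 7–10].
- **(F2)** Let $\kappa=\kappa(z)<\ell$. There are $r_j\to0$ and $0<N_j=O(r_j^\kappa)$ such that $u^z(r_jX,r_j^2t)/N_j$ converges locally uniformly in $\{y\ge0,\ t\le0\}$ to some $q\not\equiv0$. On that set $q$ and $\nabla q$ are continuous. The function $q$ is $\kappa$-homogeneous, is caloric for $y>0$, and satisfies (S) [DGPT17, Chapter 7].
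- **(F3)** If $\kappa(z)=2$, then $u^z=p+o(|X|^2+|t|)$ for $t\le0$. Here $p\not\equiv0$ is a $2$-homogeneous caloric polynomial, even in $y$ and nonnegative on $\{y=0,\ t\le0\}$ [DGPT17, Theorem 12.6].
- **(F4)** Near a point of $\Gamma_{3/2}$, after a rotation in $x$, the free boundary is a graph $x_n=g(x_1,\dots,x_{n-1},t)$ with $g$ of class $C^{1,\alpha}$ in space and time [DGPT17, Chapter 11], [PZ19, Corollary 3.3]. If $\varphi\equiv0$, then $g\in C^\infty$ [BSZ17].

In (F3), the constant $\partial_tp$ is nonnegative because $u$ increases in time. It is nonpositive because $p(0,t)\ge0$ for $t<0$. Also, the trace of $p$ is not zero, since otherwise its Cauchy data on $\{y=0\}$ would vanish. So for $z\in\Gamma_2$ there is a nonzero, nonnegative quadratic form $p_z$ on $\mathbb R^n$ with

$$v(x_0+\xi,0,t_0-s)=p_z(\xi)+o(|\xi|^2+s)\qquad(s\ge0).\tag{2.3}$$

### 2.4. Splitting of the singular set

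Let $\mathcal P$ be the set of $3$-homogeneous caloric polynomials that are odd in $y$ and satisfy $\partial_yp\le0$ on $\{y=0,\ t\le0\}$. Each $p\in\mathcal P$ equals $y\,\partial_yp(x,0,t)+b_py^3$ for a constant $b_p$. Therefore

$$p\le b_py^3\qquad\text{for }y\ge0,\ t\le0.\tag{2.4}$$

The next lemma is known. The bound $\kappa\le3$ and its proof are from [CCT26, Lemma 2.2]. The gap $(2,3)$ is due to G. Colombo [Col25], following Franceschini and Savin [FS24], and cubic blow-ups were classified in [FRS24, Lemma 9.2]. We obtain the last two facts together by a variant of the argument in [FS24, Col25].

**Lemma 2.1.** *We have $\Sigma=\Gamma_2\cup\Gamma_3$. For every $z\in\Gamma_3$ there are $r_j\to0$ and $p\in\mathcal P$ such that $r_j^{-3}u^z(r_jX,r_j^2t)\to p$ uniformly in $Q_1^+$.*

*Proof.* By (2.1), $u^z(0,r,0)-u^z(0,r,-r^2)\ge cr^3$. So (F1) gives $\kappa(z)\le3$.

Suppose that $2<\kappa=\kappa(z)\le3$, and take $q$ from (F2). Put
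$$U(y)=\int_{\mathbb R^n}q(x,y,-1)\,e^{-|x|^2/4}\,dx.$$
Homogeneity gives $-2\Delta q+X\cdot\nabla q=\kappa q$ at $t=-1$, and hence $2U''=yU'-\kappa U$. Thus $U$ is smooth on $[0,\infty)$. Its derivatives grow at most polynomially, by interior estimates. By (S), $U(0)\ge0\ge U'(0)$.

Differentiating the equation shows that $Y=U'''$ satisfies
$$2Y''-yY'=(3-\kappa)Y,\qquad Y(0)=\tfrac{1-\kappa}2\,U'(0)\ge0,\qquad Y'(0)=\tfrac{\kappa(\kappa-2)}4\,U(0)\ge0.$$
Multiply by $Ye^{-y^2/4}$ and integrate:
$$\int_0^\infty\big(2(Y')^2+(3-\kappa)Y^2\big)e^{-y^2/4}\,dy=-2Y(0)Y'(0)\le0.$$
Hence $Y'\equiv0$, so $U(0)=0$, and $q$ vanishes on $\{y=0\}$.

The odd reflection of $q$ is then an ancient caloric function of polynomial growth, so it is a polynomial. Therefore $\kappa=3$ and $q\in\mathcal P$. Along a subsequence $N_j/r_j^3\to a\ge0$, and we take $p=aq$. ∎

### 2.5. A barrier lemma

In this subsection, functions are $C^2$ in $X$ and $C^1$ in $t$ for $y>0$. They and their spatial gradients are continuous up to $y=0$. Consider the boundary condition

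$$\partial_y\psi\ge0\qquad\text{on }\{y=0\}\cap\{\psi>0\}.\tag{B}$$

*If $w_0,w_1,w_2$ satisfy* (S), *then each of $w_0$, $\ w_0-w_1$ and $2w_0-w_1-w_2$ satisfies* (B). Indeed, at a boundary point where the combination is positive we have $w_0>0$. So $\partial_yw_0=0$ there, while $\partial_yw_1,\partial_yw_2\le0$.

Suppose that $\psi$ satisfies (B) and $\mathbf H\psi\ge-f$ for $y>0$, where $f\ge0$ is smooth and even in $y$. Extend $\psi$ evenly. Then

$$\mathbf H\psi^+\ge-f\qquad\text{in the sense of distributions, across }\{y=0\}.\tag{2.5}$$

Indeed, on the open set $\{\psi>0\}$ the reflection adds to $\mathbf H\psi$ the nonnegative measure $2\,\partial_y\psi\,\delta_{\{y=0\}}$, and gluing with the subsolution $0$ preserves the inequality. Compare [PZ19, Lemma 2.1].

The quadratic barrier below is classical; see [ACS08] and [DGPT17, Chapter 11]. The use of (L2) with $p<1$ for second differences follows [FRS24] and [CCT26, Lemma 4.5]. There it is combined with a Calderón–Zygmund estimate, whereas we only need a bound by a power of $1/y$.

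**Lemma 2.2.** *There is $A=A(n)$ with the following property. Let $M,r>0$, and let $\psi$ satisfy* (B) *on $Q_r'$. If*
$$\mathbf H\psi\ge-M\quad\text{and}\quad\psi\le Mr^2\Big(\frac{r^4}{y^4}-A\,\frac yr\Big)\qquad\text{in }Q_r^+,$$
*then $\psi(0)\le0$.*

*Proof.* By scaling, assume $r=M=1$. By (2.5), $\psi^+-t$ is nonnegative and subcaloric in $Q_1$, and it is at most $|y|^{-4}+1$. So (L2) with $p=1/8$ gives $\psi\le C_0$ in $Q_{1/2}$, where $C_0=C_0(n)>0$.

Put $y_0=1/(32(n+2))$ and $a=32C_0+2$, and define
$$D=\{|x|\le\tfrac14,\ 0\le y\le y_0,\ -\tfrac1{16}\le t\le0\},\qquad \beta=a\big(|x|^2-t-(n+1)y^2-y\big).$$
In $D$ we have $(n+1)y^2+y\le1/32$. On the faces $|x|=1/4$ and $t=-1/16$, this gives $\beta\ge a/32\ge\psi$. On the face $y=y_0$, it gives $\beta\ge-a/32\ge y_0^{-4}-Ay_0\ge\psi$, provided $A$ is large.

Suppose that $\psi-\beta$ has a positive maximum on $D$. The maximum point lies on none of those faces. It cannot have $y>0$, because $\mathbf H(\psi-\beta)\ge a-1>0$. It cannot have $y=0$ either: there $\psi>\beta\ge0$, so (B) gives $\partial_y(\psi-\beta)\ge a>0$. Hence $\psi(0)\le\beta(0)=0$. ∎

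### 2.6. Geometric measure theory tools

We use the Morse–Sard theorem in the form of [Fed69, Theorem 3.4.3]. If $T$ is a real $C^m$ function on an open subset of $\mathbb R^n$, with $m\ge1$, then

$$\mathcal H^{n/m}\big(T(\{\nabla T=0\})\big)=0.\tag{2.6}$$

We also need a known borderline case; see [Bat93] and [FFR09, Lemma A.3]. It was applied to Stefan problems in [Col25, CCT26]. We recall the density point argument.

**Lemma 2.3.** *Let $E\subseteq\mathbb R^2$, and let $f:E\to\mathbb R$ satisfy $|f(a)-f(b)|\le C|a-b|^2$. Then $\mathcal H^1(f(E))=0$.*

*Proof.* We may assume that $E$ is compact. Covering by squares shows that $f$ maps null sets to null sets. So it suffices to consider the density points of $E$.

Let $a$ be a density point and fix $N\in\mathbb N$. Since $\operatorname{dist}(x,E)=o(|x-a|)$, every $b\in E$ close to $a$ is joined to $a$ by a chain in $E$ with $N$ steps of length at most $2|a-b|/N$. Hence $|f(b)-f(a)|\le4C|b-a|^2/N$.

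It follows that, for each $\varepsilon>0$, the density points are covered by the increasing sets
$$E_j=\{a\in E:\ |f(b)-f(a)|\le\varepsilon|b-a|^2\text{ for all }b\in E\text{ with }|b-a|<1/j\}.$$
A grid of small squares gives $\mathcal H^1(f(E_j))\le C'\varepsilon$, where $C'$ depends only on $\operatorname{diam}E$. Let $j\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Semiconcavity of the melting time

The main result of this section is the following.

**Proposition 3.1.** *Let $z_0=(x_0,t_0)\in\Gamma$ with $t_0<0$. Over some ball centred at $x_0$ we have $\Lambda=\{t\le\tau(x)\}$ and $\Gamma=\{t=\tau(x)\}$, where $\tau$ is Lipschitz and $\tau-C_*|x|^2$ is concave for some $C_*>0$.*

*Proof.* Write $v_z=v(z+\cdot)$. By (2.1) and interior estimates, we can fix $r,\rho\in(0,1)$ such that

$$\partial_tv_z\ge cy,\qquad|\nabla_xv_z|+|D^2_{x,t}v_z|\le Cy^{-4}\qquad\text{in }Q_r^+\tag{3.1}$$

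for every $z$ in $\mathcal U=B_\rho'(x_0)\times(t_0-\rho,t_0+\rho)$. Here $D^2_{x,t}$ is the full Hessian in $(x,t)$.

*Step 1: Lipschitz continuity.* We claim that the following holds for some $L\ge1$. If $z=(x,t)\in\Lambda\cap\mathcal U$, and $z'=(x',t')\in\mathcal U$ satisfies $t'\le t-L|x-x'|$, then $z'\in\Lambda$.

For $x=x'$ this is monotonicity in time. Otherwise, let $h=|x-x'|$ and $\psi=v_{z'}-v_z$. Then $\psi$ satisfies (B), and
$$\mathbf H\psi\ge-Ch,\qquad\psi\le h\,(Cy^{-4}-cLy)\qquad\text{in }Q_r^+.$$
If $L$ is large, Lemma 2.2 applies with $M=Chr^{-6}$. It gives $v(z')\le v(z)=0$, which proves the claim.

Since $z_0\in\Lambda$, the points of $\mathcal U$ with $t\le t_0-L|x-x_0|$ belong to $\Lambda$. Since $z_0$ is not interior to $\Lambda$, those with $t>t_0+L|x-x_0|$ do not. So for $x$ near $x_0$, the set of contact times is an interval $(-1,\tau(x)]$ with $|\tau(x)-t_0|\le L|x-x_0|$. By the claim, $\tau$ is $L$-Lipschitz, and so $\Gamma$ is its graph.

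*Step 2: Semiconcavity.* Let $x\pm\xi$ be close to $x_0$, with $\xi\ne0$. Set
$$z_\pm=(x\pm\xi,\tau(x\pm\xi)),\qquad\bar z=\tfrac12(z_++z_-),\qquad z=\bar z-(0,C_*|\xi|^2).$$
The function
$$\psi=2v_z-v_{z_+}-v_{z_-}=(2v_{\bar z}-v_{z_+}-v_{z_-})-2(v_{\bar z}-v_z)$$
satisfies (B). Since $\Delta\varphi\in C^2$, we have $\mathbf H\psi\ge-C|\xi|^2$. Since $|z_\pm-\bar z|\le(1+L)|\xi|$, (3.1) gives
$$\psi\le|\xi|^2(Cy^{-4}-2cC_*y)\qquad\text{in }Q_r^+.$$
The constant $C$ does not depend on $C_*$.

Choose $C_*$ so large that Lemma 2.2 applies with $M=C|\xi|^2r^{-6}$. Then restrict $x\pm\xi$ to a ball so small that $z\in\mathcal U$. We obtain $2v(z)\le v(z_+)+v(z_-)=0$. Thus $z\in\Lambda$, which means
$$\tau(x)\ge\tfrac12\big(\tau(x+\xi)+\tau(x-\xi)\big)-C_*|\xi|^2.$$
So the continuous function $\tau-C_*|x|^2$ is midpoint concave, hence concave. ∎

Next we bound $\tau$ from below at singular points.

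**Lemma 3.2.** *If $z_0=(x_0,t_0)\in\Sigma$ and $t_0<0$, then $\tau(x_0+\xi)\ge t_0-o(|\xi|)$.*

*Proof.* Let $w=u^{z_0}$, and put
$$m(r)=\inf_{Q_r^+}\frac{\partial_tw}{y},\qquad\omega(r)=r+r^{-2}\sup_{Q_{3r}^+}|w|.$$

*Step 1: $\omega(r)/m(2r)\to0$ as $r\to0$.* The function $m$ is nonincreasing, and $m\ge c$ by (2.1). If $z_0\in\Gamma_3$, then $\omega(r)=O(r)$ and we are done. If $z_0\in\Gamma_2$, then $\omega$ is bounded, and we show that $m(r)\to\infty$.

Choose $e\in\mathbb R^n$ with $|e|=1/2$, and $\delta\in(0,1/4)$, such that $p_{z_0}>0$ on the closure of $B'_{2\delta}(e)$. Define
$$\theta_r(x,y,t)=\frac{\partial_tw(rx,r|y|,r^2t)}{r\,m(r)},$$
so that $\theta_r\ge|y|$ in $Q_1$. For small $r$, (2.3) shows that the rescaled contact set misses $B_{2\delta}((e,0))\times(-1,0)$. By even reflection, $\theta_r$ is caloric in this cylinder. Harnack's inequality gives $c_1\in(0,1)$, independent of $r$, with
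$$\theta_r(e,y,-\tfrac12)\ge c_1\theta_r(e,\delta,-\tfrac34)\ge c_1\delta\qquad\text{for }|y|\le\delta.$$

Thus the nonnegative caloric function $\theta_r-y$ on $Q_1^+$ is at least $c_1\delta/2$ at the fixed point $(e,c_1\delta/2,-1/2)$. By (L1), $\theta_r-y\ge c_2y$ in $Q_{1/2}^+$. This says that $m(r/2)\ge(1+c_2)m(r)$ for all small $r$, so $m(r)\to\infty$.

*Step 2: Comparison.* Fix $\varepsilon\in(0,1)$. For $0<|\xi|\le r^2$, the function
$$\psi(x,y,t)=w(x+\xi,y,t-\varepsilon|\xi|)-w(x,y,t)$$
satisfies (B). Interior estimates give $|\nabla w|\le C\omega(r)r^2/y$ in $Q_{2r}^+$. Hence, in $Q_r^+$,
$$\mathbf H\psi\ge-C|\xi|,\qquad\psi\le|\xi|\Big(\frac{C\omega(r)r^2}{y}-\varepsilon\,m(2r)\,y\Big).$$
By Step 1, we can fix $r$ with $\varepsilon\,m(2r)\ge CA\,\omega(r)$. Lemma 2.2, with $M=C\omega(r)|\xi|/r$, then gives $w(\xi,0,-\varepsilon|\xi|)\le0$. So $\tau(x_0+\xi)\ge t_0-\varepsilon|\xi|$ for $|\xi|\le r^2$. ∎

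*Proof of Theorem 1.1.* Take $\tau$ from Proposition 3.1. At every point $x_1$ of its ball, semiconcavity provides $a\in\mathbb R^n$ such that, throughout the ball,

$$\tau(x)\le\tau(x_1)+a\cdot(x-x_1)+C_*|x-x_1|^2.\tag{3.2}$$

If $(x_1,\tau(x_1))$ is singular, Lemma 3.2 forces $a=0$. Together with (3.2), it shows that $\tau$ is differentiable at $x_1$ with zero gradient.

If the point is regular, write $\Gamma=\{x_n=g(x'',t)\}$ as in (F4). The Lipschitz bound on $\tau$ gives $|t-t'|\le L|g(x'',t)-g(x'',t')|$, so $\partial_tg\ne0$. By the implicit function theorem, $\tau$ is differentiable at $x_1$, with $\partial_n\tau=1/\partial_tg\ne0$.

Finally, a concave function that is differentiable everywhere is $C^1$. Hence $\tau\in C^1$. ∎

**Corollary 3.3.** *The set $\Sigma$ is a countable union of sets $S$, each of which satisfies, for some $C_S>0$,*

$$|t-t'|\le C_S|x-x'|^2\qquad\text{for all }(x,t),(x',t')\in S.\tag{3.3}$$

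*Proof.* The set $\Sigma\cap\{t=0\}$ has this property trivially. The rest of $\Sigma$ is covered by countably many graphs from Proposition 3.1. On each graph, apply (3.2) with $a=0$ at both points. ∎

## 4. Rectifiability of quadratic points

Corollary 3.3 reduces the structure of $\Gamma_2$ to the usual cone criterion for rectifiability.

**Proposition 4.1.** *The set $\Gamma_2$ is a countable union of sets $\{(G(a),f(a)):a\in E\}$, where $E\subseteq\mathbb R^{n-1}$ and, for a constant $C$ depending on the set,*
$$|G(a)-G(b)|\le C|a-b|,\qquad|f(a)-f(b)|\le C|a-b|^2.$$

*Proof.* Fix a set $S$ from Corollary 3.3. Let $\Pi_i:\mathbb R^n\to\mathbb R^{n-1}$ delete the $i$-th coordinate.

Let $z=(x,t)\in S\cap\Gamma_2$. Since $p_z$ is nonnegative and nonzero, $p_z(e_i)>0$ for some $i$. By (2.3), there is $N\in\mathbb N$ such that
$$v(x+\xi,0,t-s)>0\qquad\text{whenever}\quad N|\Pi_i\xi|<|\xi|<\tfrac1N,\quad0\le s\le C_S|\xi|^2.$$
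Split $S\cap\Gamma_2$ into countably many pieces, each with fixed $i$ and $N$ and with diameter less than $1/N$.

Take two points $(x,t)$ and $(x',t')$ of one piece, with $t'\le t$. Since $v(x',0,t')=0$ and (3.3) holds, we must have $|x-x'|\le N|\Pi_i(x-x')|$. So $(x,t)\mapsto\Pi_ix$ is injective on the piece. By this bound and (3.3), its inverse $(G,f)$ has the required properties. ∎

## 5. The contact set near cubic points

In this section we prove the following locally uniform estimate.

**Proposition 5.1.** *Let $z_0\in\Gamma_3$. There are $\rho,C_\sharp>0$ such that, for every $z=(x_1,t_1)\in\Gamma_3$ close to $z_0$,*
$$v(x,0,t)=0\qquad\text{whenever}\quad|x-x_1|<\rho,\quad-1<t\le t_1-C_\sharp|x-x_1|^{17/8}.$$

Throughout the section, $z$ ranges over the points of $\Gamma_3$ near $z_0$. Constants do not depend on $z$ unless we say so.

### 5.1. The Weiss energy

Fix a small $d>0$ and a radial cutoff $\zeta\in C_c^\infty(B_{2d};[0,1])$ equal to $1$ on $B_d$. For $0<r<d$ and $-1\le t\le0$, put
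$$w_r(X,t)=r^{-3}(\zeta u^z)(rX,r^2t),\qquad\phi_r=w_r(\cdot,-1).$$
Each $w_r$ has bounded support in $X$ and satisfies (S). Moreover,

$$|\mathbf Hw_r|\le Cr|X|^2\quad\text{for }y>0,\qquad\partial_tw_r\ge cy\quad\text{in }Q_1^+.\tag{5.1}$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $L^2(\mu)$, where $d\mu=e^{-|X|^2/4}dX$ on $\mathbb R^{n+1}_+$. Let $\|\cdot\|_\infty$ be the supremum norm on $Q_{1/2}^+$. Define
$$\mathcal N=-2\Delta+X\cdot\nabla,\qquad\mathcal E(\phi,\psi)=2\langle\nabla\phi,\nabla\psi\rangle-3\langle\phi,\psi\rangle,$$
$$g_r=(\mathcal N-3)\phi_r,\qquad W(r)=\mathcal E(\phi_r,\phi_r).$$

Since $u\in W^{2,1}_2$, the $L^2(\mu)$-valued maps $r\mapsto\phi_r$ and $r\mapsto g_r$ belong to $W^{1,2}_{\rm loc}$ and $L^2_{\rm loc}$ respectively. For almost every $r$ and every $\psi\in H^1(\mu)$, integration by parts gives

$$\mathcal E(\phi_r,\psi)=\langle g_r,\psi\rangle-2\int_{\{y=0\}}\psi\,\partial_y\phi_r\,e^{-|x|^2/4}\,dx.\tag{5.2}$$

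In particular, $W(r)=\langle g_r,\phi_r\rangle$. Writing $\dot\phi_r=\partial_r\phi_r$, we also have $r\dot\phi_r=g_r+2\mathbf Hw_r(\cdot,-1)$. So (5.1) gives $C_1\ge1$ with

$$\|r\dot\phi_r-g_r\|\le C_1r.\tag{5.3}$$

Set $\widehat W(r)=W(r)+C_1^2r^2$. The next lemma is the usual monotonicity formula (compare [Shi20]), together with a consequence.

**Lemma 5.2.** *The function $\widehat W$ is locally absolutely continuous, $\widehat W(0^+)=0$, and*

$$r\widehat W'(r)\ge\|g_r\|^2+\|r\dot\phi_r\|^2+C_1^2r^2\qquad\text{for a.e. }r.\tag{5.4}$$

*Moreover,*

$$\|w_r-w_s\|_\infty\le C\,\widehat W(r)^{1/2}\qquad\text{for }r/2\le s\le r.\tag{5.5}$$

*Proof.* Take $\psi=\phi_s-\phi_r$ in (5.2). By (S), $\psi\,\partial_y\phi_r=\phi_s\,\partial_y\phi_r\le0$ on $\{y=0\}$. Therefore
$$W(s)-W(r)=2\mathcal E(\phi_r,\psi)+\mathcal E(\psi,\psi)\ge2\langle g_r,\psi\rangle-3\|\psi\|^2.$$
Put $s=r\pm h$, divide by $h>0$, and let $h\to0$. The right side converges in $L^1_{\rm loc}$ to $\pm2\langle g_r,\dot\phi_r\rangle$. Hence the continuous function $W$ has distributional derivative $2\langle g_r,\dot\phi_r\rangle$. That is,
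$$rW'=\|g_r\|^2+\|r\dot\phi_r\|^2-\|r\dot\phi_r-g_r\|^2,$$
and (5.3) gives (5.4).

By (F1), $\|\phi_r\|$ is bounded as $r\to0$, with a bound that may depend on $z$. Thus
$$\frac r2\,\frac d{dr}\|\phi_r\|^2=W(r)+O(r)\longrightarrow\widehat W(0^+)\in[-\infty,\infty).$$
A nonzero limit is incompatible with the boundedness of $\|\phi_r\|$. So $\widehat W(0^+)=0$. Now (5.4) and Cauchy–Schwarz give, for $r/2\le s\le r$,
$$r^2\le2\widehat W(r),\qquad\|\phi_r-\phi_s\|\le\widehat W(r)^{1/2}.$$

By (2.5) and (5.1), the even extension of $|w_r-w_s|$ satisfies $\mathbf H|w_r-w_s|\ge-Cr|X|^2$. Compare it with the solution of the corresponding Cauchy problem starting at time $-1$. For $(X,t)\in Q_{1/2}$, the heat kernel at $(X-X',t+1)$ is at most $Ce^{|X'|}e^{-|X'|^2/4}$, and $e^{|X'|}\in L^2(\mu)$. Hence
$$\|w_r-w_s\|_\infty\le C\|\phi_r-\phi_s\|+Cr\le C\,\widehat W(r)^{1/2}.\qquad∎$$

### 5.2. A spectral gap

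**Lemma 5.3.** *There is $R=R(n)\ge1$ such that $r\widehat W'(r)\ge\frac12\widehat W(r)$ for almost every $r$ for which $\phi_r=0$ on $B_R'$.*

*Proof.* For a closed set $Z\subseteq\mathbb R^n$, let $V_Z$ be the closed subspace of functions in $H^1(\mu)$ whose trace vanishes almost everywhere on $Z$. The embedding $H^1(\mu)\subset L^2(\mu)$ is compact. So the form $2\|\nabla\psi\|^2$ on $V_Z$ has eigenvalues $\lambda_1(Z)\le\lambda_2(Z)\le\cdots$, with eigenfunctions forming an orthonormal basis of $L^2(\mu)$. By min–max, each $\lambda_j(Z)$ is nondecreasing in $Z$.

For $Z=\mathbb R^n$, the eigenfunctions are the Hermite polynomials odd in $y$, and the eigenvalues are their degrees. So there is $J$ with $\lambda_J(\mathbb R^n)=3$ and $\lambda_{J+1}(\mathbb R^n)=4$.

We claim that $\lambda_{J+1}(\overline{B_R'})\ge7/2$ for some $R\ge1$. Otherwise, let $R\to\infty$. Along a subsequence, the first $J+1$ eigenfunctions converge weakly in $H^1(\mu)$ and strongly in $L^2(\mu)$. Their limits span a $(J+1)$-dimensional subspace of $V_{\mathbb R^n}$ on which the Rayleigh quotient is at most $7/2$. This contradicts $\lambda_{J+1}(\mathbb R^n)=4$.

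Now let $Z=\{x:\phi_r(x,0)=0\}$, and suppose that $Z\supseteq B_R'$. Then $\lambda_J(Z)\le3$ and $\lambda_{J+1}(Z)\ge7/2$. So no eigenvalue $\lambda_j=\lambda_j(Z)$ lies in $(3,7/2)$.

We have $\phi_r\in V_Z$, and $\partial_y\phi_r=0$ on $\mathbb R^n\setminus Z$. Hence the boundary term in (5.2) vanishes for all $\psi\in V_Z$. If $a_j$ are the coefficients of $\phi_r$ in the eigenbasis, those of $g_r$ are therefore $(\lambda_j-3)a_j$. It follows that
$$W(r)=\sum_j(\lambda_j-3)a_j^2\le2\sum_j(\lambda_j-3)^2a_j^2=2\|g_r\|^2.$$
Inserting this in (5.4) proves the lemma. ∎

### 5.3. Proof of Proposition 5.1

Closeness to $\mathcal P$ forces contact at slightly earlier times, as in [FRS24] and [CCT26, Section 8]. Here this is another application of Lemma 2.2.

**Lemma 5.4.** *For every $b>0$ there is $C_2\ge2$ with the following property. If $0<\varepsilon\le1/(2C_2)$ and $w_r(\cdot,0)\le by^3+\varepsilon^2$ in $B_{1/2}^+$, then*
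$$w_r(\bar x,0,-C_2\varepsilon)=0\qquad\text{for all }|\bar x|\le1/4.$$

*Proof.* The function $\psi(x,y,t)=w_r(\bar x+x,y,t-C_2\varepsilon)$ satisfies (B). By (5.1),
$$\mathbf H\psi\ge-C,\qquad\psi\le(b+1)\varepsilon^2-cC_2\varepsilon y\qquad\text{in }Q_\varepsilon^+.$$
Take $M=C+b+1$ and $C_2\ge AM/c$, and apply Lemma 2.2 with radius $\varepsilon$. ∎

*Proof of Proposition 5.1.*

*Step 1: Choice of constants.* Let $p_0\in\mathcal P$ be given by Lemma 2.1 at $z_0$. By (2.4) and the equivalence of norms on polynomials, there is $b>0$ such that every $p\in\mathcal P$ with $\|p-p_0\|_\infty\le1$ satisfies $p\le by^3$ in $Q_{1/2}^+$. Take $C_2$ from Lemma 5.4, and put
$$\sigma=\frac1{4R},\qquad\varepsilon_0=\frac{\sigma^2}{C_2}.$$
Since $\phi_{\sigma r}(X)=\sigma^{-3}w_r(\sigma X,-\sigma^2)$, Lemma 5.4 gives

$$\|w_r-p_0\|_\infty\le\varepsilon_0^2\quad\Longrightarrow\quad\phi_{\sigma r}=0\text{ on }B_R'.\tag{5.6}$$

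Let $\delta\in(0,\varepsilon_0^2)$ be a constant to be fixed in Step 2. By Lemmas 2.1 and 5.2, there is $r_0<d$ such that, for $z=z_0$,
$$\|w_{r_0}-p_0\|_\infty<\delta,\qquad\widehat W(r_0)<\delta^2.$$
Both quantities are continuous in $z$. So these inequalities hold for all $z\in\Gamma_3$ close to $z_0$. Fix such a point $z$.

*Step 2: Decay.* Let $r_1$ be the infimum of those $r\in(0,r_0]$ for which $\|w_s-p_0\|_\infty\le\varepsilon_0^2$ for all $s\in[r,r_0]$. By (5.6) and Lemma 5.3, $r\widehat W'\ge\widehat W/2$ almost everywhere on $(\sigma r_1,\sigma r_0)$. Since $\widehat W$ is nondecreasing,
$$\widehat W(r)\le\delta^2\Big(\frac r{\sigma r_0}\Big)^{1/2}\qquad\text{for }\sigma r_1<r\le r_0.$$
Summing (5.5) over dyadic scales gives

$$\|w_r-w_s\|_\infty\le C_3\,\delta\,(r/r_0)^{1/4}\qquad\text{for }\sigma r_1<s\le r\le r_0,\tag{5.7}$$

where $C_3$ does not depend on $\delta$ or $r_0$. Fix $\delta=\varepsilon_0^2/(1+C_3)$. Taking $r=r_0$ in (5.7) gives $\|w_s-p_0\|_\infty\le\varepsilon_0^2$ for all $s\in(\sigma r_1,r_0]$. Hence $r_1\le\sigma r_1$, that is, $r_1=0$.

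*Step 3: Conclusion.* Let $s\to0$ in (5.7) along the sequence given by Lemma 2.1 at $z$. The limit $p\in\mathcal P$ satisfies $\|p-p_0\|_\infty\le1$ and
$$\|w_r-p\|_\infty\le\varepsilon_0^2\,(r/r_0)^{1/4}\qquad\text{for }0<r\le r_0.$$
Apply Lemma 5.4 with $\varepsilon=\varepsilon_0(r/r_0)^{1/8}$, scale back, and use monotonicity in time. We find that $v(x,0,t)=0$ whenever
$$|x-x_1|\le r/4,\qquad t\le t_1-\sigma^2r_0^{-1/8}r^{17/8}.$$
Taking $\rho=r_0/4$ and $r=4|x-x_1|$ proves the claim for $x\ne x_1$. For $x=x_1$ it follows from monotonicity. ∎

## 6. A regular graph through the cubic points

The next statement corresponds to [CCT26, Proposition 10.4], where $T$ is obtained in $C^{k-1,\alpha}$ for $\alpha<\gamma$.

**Proposition 6.1.** *Let $z_0=(x_0,t_0)\in\Gamma_3$. There is a $C^{k-1,\gamma}$ function $T$, defined near $x_0$, such that in a neighbourhood of $z_0$*
$$\Gamma_3\subseteq\{(x,t):\ t=T(x),\ \nabla T(x)=0\}.$$
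*If $\varphi\in C^\infty$, then $T\in C^\infty$.*

*Proof.* Let $\rho$ and $C_\sharp$ be as in Proposition 5.1. The symbol $*$ denotes convolution in $(x,t)$ for fixed $y$.

*Step 1: Poisson representation.* The Poisson kernel of the heat equation in $\{y>0\}$ is $yK$, where
$$K(x,y,t)=\frac1{t\,(4\pi t)^{(n+1)/2}}\exp\Big(-\frac{|x|^2+y^2}{4t}\Big)\quad\text{for }t>0,\qquad K=0\quad\text{for }t\le0.$$

Take a smooth cutoff $\chi(x,t)$ that equals $1$ near $z_0$ and has compact support in $B'_{\rho/2}(x_0)\times(-1,1)$. Put $\bar v=\chi\,v|_{y=0}$ for $t\le0$, and $\bar v=0$ for $t>0$.

Let $\Phi(x,y)$ be the bounded harmonic extension of a compactly supported $C^{k,\gamma}$ function that equals $\varphi$ near $x_0$. By Schauder estimates, $\Phi$ is $C^{k,\gamma}$ up to $\{y=0\}$.

The function
$$h=u-\Phi-y\,K*\bar v$$
is caloric for $y>0$, and near $z_0$ it vanishes continuously on $\{y=0\}$. By odd reflection, it is smooth up to $\{y=0\}$ there. If $t_0=0$, then $h$ is smooth up to the final time, and we extend it smoothly to $t>0$.

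*Step 2: Truncation of the kernel.* Let $\eta\in C^\infty(\mathbb R)$ equal $1$ on $(-\infty,C_\sharp]$ and $0$ on $[2C_\sharp,\infty)$. Define
$$\widetilde K(x,y,t)=K(x,y,t)\,\eta\big(t/|x|^{17/8}\big),$$
with $\widetilde K=0$ for $x=0$.

We claim that $\widetilde K\in C^\infty(\mathbb R^{n+2})$. It is smooth for $t>0$, since there it vanishes near $x=0$. On its support we have $|x|\ge ct^{8/17}$, and hence $|x|^2/t\ge c^2t^{-1/17}$. So on bounded subsets of $\{t>0\}$, each derivative of $\widetilde K$ is bounded by
$$Ct^{-N}\exp(-c't^{-1/17})$$
for some $C$ and $N$. This tends to zero as $t\downarrow0$, which proves the claim.

Since $\bar v$ is bounded and compactly supported, $\widetilde K*\bar v$ is smooth. Therefore
$$\widetilde u=\Phi+h+y\,\widetilde K*\bar v$$
is $C^{k,\gamma}$ in $(x,y,t)$ near $z_0$, up to $\{y=0\}$. It equals $\varphi$ on $\{y=0,\ t\le0\}$. Put
$$\Theta(x,t)=\partial_y\widetilde u(x,0,t).$$
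Then $\Theta\in C^{k-1,\gamma}$ near $z_0$, and $\Theta\in C^\infty$ if $\varphi\in C^\infty$.

*Step 3: The truncation changes nothing above cubic points.* Let $z_1=(x_1,t_1)\in\Gamma_3$ be close to $z_0$, and fix a small $y>0$. As a function of $(x,t)$, the difference $K-\widetilde K$ is smooth and vanishes on
$$\Omega=\{t\le C_\sharp|x|^{17/8}\}.$$
Its derivatives also vanish on $\Omega$, because $\Omega$ is the closure of its interior. By Proposition 5.1, $z_1-z'\in\Omega$ whenever $\bar v(z')\ne0$. Consequently
$$u-\widetilde u=y\,(K-\widetilde K)*\bar v$$
vanishes at $(x_1,y,t_1)$, together with its derivatives in $x$ and $t$.

*Step 4: Conclusion.* By (F1) and interior estimates, $u^{z_1}(0,y,0)=O(y^3)$ and $\nabla u^{z_1}(0,y,0)=O(y^2)$. Using (2.2) and (2.1), we find that at $(x_1,y,t_1)$,
$$u=\varphi(x_1)+O(y^2),\qquad\nabla_xu=\nabla\varphi(x_1)+O(y^2),\qquad\partial_tu\ge cy.$$
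By Step 3, the same relations hold for $\widetilde u$. At $(x_1,0,t_1)$ we have $\widetilde u=\varphi(x_1)$, $\nabla_x\widetilde u=\nabla\varphi(x_1)$ and $\partial_t\widetilde u=0$. Subtract these values, divide by $y$, and let $y\downarrow0$:
$$\Theta(z_1)=0,\qquad\nabla_x\Theta(z_1)=0,\qquad\partial_t\Theta(z_1)\ge c.$$

In particular, this holds at $z_0$. By the implicit function theorem, $\{\Theta=0\}$ is near $z_0$ a graph $t=T(x)$, with $T$ as regular as $\Theta$. The graph contains every $z_1\in\Gamma_3$ close to $z_0$, and $\nabla T(x_1)=-\nabla_x\Theta(z_1)/\partial_t\Theta(z_1)=0$. ∎

## 7. Proof of the main results

Theorem 1.1 was proved in Section 3. Recall that $\Sigma=\Gamma_2\cup\Gamma_3$, and note that countably many graphs from Proposition 6.1 cover $\Gamma_3$.

*Proof of Theorem 1.2.* By (3.3), each set $S$ of Corollary 3.3, with the parabolic metric, is bi-Lipschitz equivalent to its projection onto $\mathbb R^n$. So $\dim_{\rm par}S\le n$, and the same bound holds for the countable union $\Sigma$. ∎

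*Proof of Theorem 1.3.* Let $n\le3$. The sets $E$ of Proposition 4.1 may be regarded as subsets of $\mathbb R^2$, so Lemma 2.3 gives $\mathcal H^1(\pi_t(\Gamma_2))=0$.

By Proposition 6.1, $\pi_t(\Gamma_3)$ consists of critical values of countably many $C^3$ functions of $n$ variables. Since $n/3\le1$, (2.6) gives $\mathcal H^1(\pi_t(\Gamma_3))=0$.

At every time outside $\pi_t(\Sigma)$, all free boundary points are regular. The statement about the slices then follows from (F4). ∎

*Proof of Theorem 1.4.* Take $\Sigma^\infty=\Gamma_3$. By Proposition 6.1, this set is locally contained in the graph of a $C^\infty$ function, and its times are critical values of that function. Applying (2.6) for every $m$ gives $\dim_{\mathcal H}\pi_t(\Sigma^\infty)=0$.

The maps $(G,f)$ of Proposition 4.1 are Lipschitz from subsets of $\mathbb R^{n-1}$ into the parabolic metric. Hence $\dim_{\rm par}(\Sigma\setminus\Sigma^\infty)=\dim_{\rm par}\Gamma_2\le n-1$. ∎

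**Remark 7.1.** The quantitative bounds of [CCT26, Proposition 11.1] follow as well. The critical values of a $C^{k-1,\gamma}$ function on $\mathbb R^n$ have zero $\mathcal H^{n/(k+\gamma-1)}$ measure [Mor01]. So Propositions 4.1 and 6.1 give
$$\dim_{\mathcal H}\pi_t(\Sigma)\le\max\Big\{\frac{n-1}2,\ \frac n{k+\gamma-1}\Big\}.$$

For $n\ge4$, almost every time slice of $\Sigma$ has dimension at most $n-3$. For $\Gamma_2$, cover a bounded set $E$ from Proposition 4.1 by $O(\delta^{1-n})$ cubes of side $\delta$. The map $f$ sends each into an interval of length $O(\delta^2)$, so Fatou's lemma gives $\mathcal H^{n-3}(f^{-1}(t))<\infty$ for almost every $t$. For $\Gamma_3$, use Dubovitskiĭ's theorem [BHS05]: if $T\in C^3$, then $\mathcal H^{n-3}(\{T=t,\ \nabla T=0\})=0$ for almost every $t$.
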